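\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathcal R}
\newcommand{\I}{\mathbf I}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\bt}{\mathbf t}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated \v Cech complexes and complete ideals]
{Truncated \v Cech complexes of multi-Rees algebras and products of complete ideals}
\author{Claude}
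\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sarkar and Verma on completeness of
power products of ideals in a local ring. Their cohomological hypothesis says
that a truncated \v Cech complex is exact, and the terms of this complex are
locally polynomial modules. The theorem follows by dimension shifting in Koszul
homology, without joint reductions or filter-regular sequences.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a direct proof of a theorem of P.~Sarkar and
J.~K.~Verma \cite{SV}, which reduces the completeness of all power products of a
family of ideals to the completeness of finitely many of them.

We write $\ov I$ for the integral closure of an ideal $I$, and call $I$
\emph{complete} if $I=\ov I$. By a theorem of O.~Zariski \cite[Appendix 5]{ZS},
the complete ideals of a two-dimensional regular local ring are closed under
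multiplication. This fails in dimension three, as C.~Huneke showed \cite{Hu}.
For monomial ideals, L.~Reid, L.~G.~Roberts and M.~A.~Vitulli found a substitute
that holds in every dimension.

\begin{theorem}[{\cite[Proposition 3.1]{RRV}}]
If $I$ is a monomial ideal of $k[X_1,\dots,X_d]$, where $k$ is a field, and
$I,I^2,\dots,I^{d-1}$ are complete, then every power of $I$ is complete.
\end{theorem}

P.~Singla \cite{Si} replaced $d$ by the analytic spread of $I$. Sarkar and Verma
passed to several ideals in a local ring, and we need some notation for their
result.

Let $\e_1,\dots,\e_s$ be the standard basis of $\ZZ^s$ and let
$\e=\e_1+\dots+\e_s$. We order $\ZZ^s$ componentwise and put
$|\n|=n_1+\dots+n_s$. An $\NN^s$-graded ring $A$ is \emph{standard} if it is
generated over $A_{\zero}$ in the degrees $\e_1,\dots,\e_s$. In that case the
ideal $A_{++}=\bigoplus_{\n\geq\e}A_{\n}$ is generated by $A_{\e}$. For ideals
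$I_1,\dots,I_s$ of a ring $R$, put $\I^{\n}=I_1^{n_1}\cdots I_s^{n_s}$ and
\[
\R(\I)=\bigoplus_{\n\in\NN^s}\I^{\n}\bt^{\n},\qquad
\ov{\R}(\I)=\bigoplus_{\n\in\NN^s}\ov{\I^{\n}}\,\bt^{\n},
\]
where $\bt^{\n}=t_1^{n_1}\cdots t_s^{n_s}$ is a monomial in indeterminates. The
multi-Rees algebra $\R(\I)$ is standard, and we regard $\ov\R(\I)$ as a module
over it.

\begin{definition}[{\cite{SV}}]
A $\ZZ^s$-graded module $M$ over a standard Noetherian $\NN^s$-graded ring $A$
satisfies \textbf{Hyry's condition} $\mathrm H_A(M,\zero)$ if
$[H^i_{A_{++}}(M)]_{\n}=0$ for all $i\geq0$ and all $\n\geq\zero$.
\end{definition}

The main theorem of \cite{SV}, where residue fields are assumed infinite, is the
following.

\begin{theorem}[{\cite[Theorem 3.13]{SV}}]\label{SVthm}
Let $I_1,\dots,I_s$ be $\mm$-primary ideals of an analytically unramified
Noetherian local ring $(R,\mm)$ of dimension $d\geq2$, and assume
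$\mathrm H_{\R(\I)}(\ov\R(\I),\zero)$. If $\I^{\n}$ is complete for
$1\leq|\n|\leq d-1$, then $\I^{\n}$ is complete for every $\n\in\NN^s$.
\end{theorem}

The proof in \cite{SV} has two stages. First, for each $\mathbf q\in\NN^s$ with
$|\mathbf q|=d$, multigraded Hilbert polynomials are used to construct a joint
reduction of type $\mathbf q$, in the sense of D.~Rees \cite{Re}, which is
filter-regular on an associated graded module. Then Hyry's condition is carried
to that module and through its successive quotients. F.~Hayasaka
\cite[Theorem 4.1]{Ha} extended the theorem to finitely generated multigraded
modules, with the spread in place of $d$. He keeps the two stages, working on the
module itself and obtaining the joint reductions from filter-regular complete
reductions. One could shorten the second stage with the Koszul complex of a joint
reduction, in the style of the cohomological proofs of the Brian\c con--Skoda
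theorem (see \cite{Li}), but joint reductions of every type would still have to
be constructed.

We use neither stage. Theorem \ref{SVthm} is deduced from the following
statement, whose proof is one lemma and one long exact sequence.

\begin{theorem}\label{intro}
Let $A$ be a standard Noetherian $\NN^s$-graded ring in which $A_{++}$ is
generated up to radical by $\ell$ of its homogeneous elements. If a
$\ZZ^s$-graded $A$-module $M$ satisfies $\mathrm H_A(M,\zero)$, then
\[
M_{\n}=\sum_{i:\,n_i\geq1}A_{\e_i}M_{\n-\e_i}
\quad\text{for all }\n\in\NN^s\text{ with }|\n|\geq\ell.
\]
\end{theorem}

The reason is as follows. Discard from the \v Cech complex on the $\ell$ elements
all degrees outside $\NN^s$. By Hyry's condition, what remains is a right
resolution with $\ell$ terms. Each term is locally a module of polynomials in $s$
variables, so it has Castelnuovo--Mumford regularity at most $0$ for the total
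degree, and each step back along the resolution adds at most $1$.

Bounding degrees of generators by cohomology goes back to Castelnuovo and
D.~Mumford \cite[Lecture 14]{Mu}, and the comparison of Koszul and \v Cech
complexes is a standard way to do it. For truncations of multigraded modules, the
closest work known to us is \cite{EES,BCS,CH}. J.~Bruce, L.~Cranton Heller and
M.~Sayrafi compute Betti numbers of truncations on products of projective spaces
by a \v Cech--Koszul spectral sequence, and our Lemma \ref{koszul} is an affine
counterpart of their lemma on truncated Koszul complexes
\cite[Section 2.3]{BCS}. M.~Chardin and R.~Holanda \cite[Proposition 4.6]{CH}
bound the Betti degrees under Hyry's condition in terms of the numbers of
variables. Our point is that a short \v Cech complex gives the bound $\ell$ at
once.

The proof does not need $R$ to be analytically unramified, the ideals to be
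$\mm$-primary, or the residue field to be infinite. This added generality is, for
finitely generated modules, already in \cite{Ha}; our contribution is the proof.
We do not treat the results of \cite{SV} on joint reduction numbers. At the end
we give a separate elementary proof of the application to monomial ideals.

\section{Koszul homology of truncations of multigraded modules}

In this section $A$ is a standard Noetherian $\NN^s$-graded ring. Fix a finite
sequence $\x$ of generators of the $A_{\zero}$-algebra $A$, each of degree $\e_i$
for some $i$. For a $\ZZ^s$-graded $A$-module $L$, the truncation
$L_{\geq\zero}=\bigoplus_{\n\in\NN^s}L_{\n}$ is a submodule, and
$L\mapsto L_{\geq\zero}$ is an exact functor. We write $H_j(\x;L)$ for Koszul
homology, graded so that the differentials have degree $\zero$. Thus the $j$th
term of the Koszul complex is a sum of copies of $L$, each shifted up by a vector
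of total degree $j$.

Besides the long exact sequence of Koszul homology, we use two textbook facts.
\begin{enumerate}
\item[(a)] If $\x=\y,\x'$ and each member of $\y$ is a nonzerodivisor on $L$
modulo the preceding members, then the natural degree-preserving map
$H_j(\x;L)\to H_j(\x';L/\y L)$ is an isomorphism
\cite[Corollary 1.6.13]{BH}.
\item[(b)] If homogeneous elements $f_1,\dots,f_\ell$ generate $A_{++}$ up to
radical, then the graded modules $H^i_{A_{++}}(M)$ are the cohomology modules of
the \v Cech complex $0\to M\to C^1\to\dots\to C^\ell\to0$, where
$C^p=\bigoplus_{k_1<\dots<k_p}M_{f_{k_1}\cdots f_{k_p}}$
\cite[Chapters 5 and 13]{BS}.
\end{enumerate}

\begin{lemma}\label{koszul}
Let $L$ be a $\ZZ^s$-graded $A$-module on which some homogeneous element
$f\in A_{++}$ acts bijectively. Then $H_j(\x;L_{\geq\zero})_{\n}=0$ whenever
$|\n|\neq j$.
\end{lemma}

\begin{proof}
The group in question is a module over $B=(A_f)_{\zero}$. Since $f$ is an
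$A_{\zero}$-linear combination of monomials $\mu$ in $\x$ of the same degree as
$f$, the elements $\mu/f$ generate the unit ideal of $B$. It is therefore enough
to prove the vanishing after inverting each $\mu/f$. Inverting an element of
degree $\zero$ commutes with truncation and with Koszul homology, so we may assume
that one such monomial $\mu$ acts bijectively on $L$.

As $\deg\mu\geq\e$, for each $i$ some member $y_i$ of $\x$ of degree $\e_i$ is a
factor of $\mu$. Each $y_i$ acts bijectively on $L$, so multiplication by
$y_1^{r_1}\cdots y_s^{r_s}$ is a bijection $L_{\zero}\to L_{\mathbf r}$ for every
$\mathbf r\in\NN^s$. In other words,
\[
L_{\geq\zero}=L_{\zero}[y_1,\dots,y_s]
\]
is a polynomial module. Hence (a) applies to $\y=y_1,\dots,y_s$ and gives
$H_j(\x;L_{\geq\zero})\cong H_j(\x';L_{\geq\zero}/\y L_{\geq\zero})$. The module
$L_{\geq\zero}/\y L_{\geq\zero}$ is concentrated in degree $\zero$, so the $j$th
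term of its Koszul complex is concentrated in total degree $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
Truncate the \v Cech complex in (b), and put $D^0=M_{\geq\zero}$ and
$D^p=(C^p)_{\geq\zero}$. Hyry's condition says exactly that
\[
0\longrightarrow D^0\longrightarrow D^1\longrightarrow\cdots
\longrightarrow D^\ell\longrightarrow0
\]
is exact. Let $Z^{p+1}$ be the image of the map leaving $D^p$. Then
$Z^1\cong M_{\geq\zero}$ and $Z^{\ell+1}=0$, and we have exact sequences
$0\to Z^p\to D^p\to Z^{p+1}\to0$ for $1\leq p\leq\ell$.

Fix $\n\in\NN^s$ with $|\n|\geq\ell$. For $1\leq p\leq\ell$ there is an exact
sequence
\[
H_p(\x;Z^{p+1})_{\n}\longrightarrow H_{p-1}(\x;Z^p)_{\n}
\longrightarrow H_{p-1}(\x;D^p)_{\n}.
\]
Its last term is zero by Lemma \ref{koszul}, because $p-1<|\n|$ and on each
summand of $C^p$ some $f_k$ acts bijectively. We obtain surjections
\[
0=H_\ell(\x;Z^{\ell+1})_{\n}\twoheadrightarrow
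H_{\ell-1}(\x;Z^{\ell})_{\n}\twoheadrightarrow\cdots\twoheadrightarrow
H_0(\x;Z^1)_{\n}.
\]
The last module is $M_{\n}\big/\sum_{i:\,n_i\geq1}A_{\e_i}M_{\n-\e_i}$, so this
quotient is zero.
\end{proof}

\section{Completeness of power products of ideals}

For a proper ideal $I$ of a Noetherian local ring $(R,\mm)$, the \emph{analytic
spread} of $I$ is the dimension of $F(I)=\bigoplus_{n\geq0}I^n/\mm I^n$. It is at
most $\dim R$, because $F(I)$ is a quotient of $\bigoplus_{n\geq0}I^n/I^{n+1}$,
which has dimension $\dim R$ \cite[Proposition 5.1.6]{SH}. Hence the next theorem
contains Theorem \ref{SVthm}.

\begin{theorem}\label{complete}
Let $I_1,\dots,I_s$ be proper ideals of a Noetherian local ring $(R,\mm)$, and
let $\ell$ be the analytic spread of $I=I_1\cdots I_s$. Assume
$\mathrm H_{\R(\I)}(\ov\R(\I),\zero)$. If $\I^{\n}$ is complete for
$1\leq|\n|\leq\ell-1$, then $\I^{\n}$ is complete for every $\n\in\NN^s$.
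\end{theorem}

\begin{proof}
Put $A=\R(\I)$. Choose $b_k\in I^{m_k}$, with $m_k\geq1$ and $1\leq k\leq\ell$,
whose images form a homogeneous system of parameters of $F(I)$. For large $n$ we
have $I^n=\sum_kb_kI^{n-m_k}+\mm I^n$, and so $I^n=\sum_kb_kI^{n-m_k}$ by
Nakayama's lemma. Since $I^n\bt^{n\e}$ generates $A_{++}^n$, the $\ell$ elements
$b_k\bt^{m_k\e}$ generate $A_{++}$ up to radical. Theorem \ref{intro}, applied to
$M=\ov\R(\I)$, gives
\begin{equation}\label{step}
\ov{\I^{\n}}=\sum_{i:\,n_i\geq1}I_i\,\ov{\I^{\n-\e_i}}
\end{equation}
for $|\n|\geq\ell$. Now use induction on $|\n|$. The ideal $\I^{\zero}=R$ is
complete, and the cases $1\leq|\n|\leq\ell-1$ hold by hypothesis. In every other
case \eqref{step} applies, and by induction its right side is
$\sum_{i:\,n_i\geq1}I_i\,\I^{\n-\e_i}=\I^{\n}$.
\end{proof}

\begin{remark}
The same argument proves \cite[Theorem 4.1]{Ha}, where $A_{\zero}$ is local, $M$
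is finitely generated, and the local cohomology vanishes in degrees
$\geq\mathbf b$. Replace $A$ by $A/\operatorname{Ann}M$ and $M$ by $M(\mathbf b)$,
and use $\bigoplus_n A_{n\e}/\mm A_{n\e}$ in place of $F(I)$. The dimension of this
ring is the spread of $M$ \cite[Corollary 3.3]{Ha}.
\end{remark}

Sarkar and Verma apply Theorem \ref{SVthm} to monomial ideals primary to
$(X_1,\dots,X_d)$, checking Hyry's condition by means of Hochster's theorem
\cite[Theorem 3.14]{SV}. Hayasaka \cite[Corollary 5.8]{Ha} treats all monomial
ideals, with the analytic spread as the bound. For the bound $d$ one can check
\eqref{step} by hand. The proof below adapts the convexity argument of \cite{RRV}
to several ideals; the same count of coefficients occurs in a special case in
\cite{RJ}.

\begin{theorem}\label{monomial}
Let $I_1,\dots,I_s$ be nonzero monomial ideals of $k[X_1,\dots,X_d]$, where $k$
is a field and $d\geq1$. Then \eqref{step} holds for $|\n|\geq d$. Consequently,
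if $\I^{\n}$ is complete for $1\leq|\n|\leq d-1$, then $\I^{\n}$ is complete for
every $\n\in\NN^s$.
\end{theorem}

\begin{proof}
Let $V_i\subset\NN^d$ be the set of exponents of the minimal monomial generators
of $I_i$. The integral closure of a monomial ideal is spanned by the monomials
whose exponents lie in its Newton polyhedron \cite[Section 1.4]{SH}, and the
Newton polyhedron of a product is the sum of those of the factors. So
$X^u\in\ov{\I^{\n}}$ if and only if there are real numbers $c_{iv}\geq0$, for
$1\leq i\leq s$ and $v\in V_i$, with
\begin{equation}\label{LP}
\sum_{v\in V_i}c_{iv}=n_i\quad(1\leq i\leq s),\qquad\sum_{i,v}c_{iv}\,v\leq u.
\end{equation}

Let $|\n|\geq d$ and $X^u\in\ov{\I^{\n}}$. Discarding the ideals with $n_i=0$, we
may assume that all $n_i\geq1$. Omit the first of the $d$ inequalities in
\eqref{LP}, and minimise its left side over the polytope defined by the remaining
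conditions. The minimum is at most $u_1$ and is attained at a vertex $c$. Thus $c$
satisfies \eqref{LP}. Apart from nonnegativity, the polytope is defined by
$s+d-1$ conditions, so $c$ has at most $s+d-1$ nonzero coordinates. If all
$c_{iv}$ were less than $1$, there would be at least
$\sum_i(n_i+1)\geq d+s$ nonzero coordinates. Hence some $c_{iv}\geq1$. Lowering
it by $1$ shows that $u-v\in\NN^d$ and $X^{u-v}\in\ov{\I^{\n-\e_i}}$. This proves
one inclusion in \eqref{step}, and the other is clear. The last assertion follows
by induction on $|\n|$, as in Theorem \ref{complete}.
\end{proof}

The two examples below show that the ranges $|\n|\geq\ell$ in Theorem \ref{intro}
and $|\n|\geq d$ in Theorem \ref{monomial} cannot be enlarged.

\begin{example}
Let $s=1$, $A=k[X_1,\dots,X_\ell]$ and $M=A(1-\ell)$, with $\ell\geq1$. The only
nonzero local cohomology module of $M$ is $H^\ell_{A_{++}}(M)$, and it is
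concentrated in negative degrees. So $\mathrm H_A(M,0)$ holds, while $M$ needs a
generator of degree $\ell-1$.
\end{example}

\begin{example}
Let $d\geq2$ and $I=(X_1^d,\dots,X_d^d)\subset k[X_1,\dots,X_d]$. Then
$\ov{I^n}=(X_1,\dots,X_d)^{dn}$. The monomial $(X_1\cdots X_d)^{d-1}$ lies in
$\ov{I^{d-1}}$ but not in $I$, so \eqref{step} fails in degree $d-1$.
\end{example}

\end{document}
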